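\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{prop}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[Theorem]{Remark}
\newcommand{\D}{\mathscr{D}}
\newcommand{\Wh}{\mathscr{W}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\K}{\mathscr{K}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}_\ell}
\newcommand{\Fbar}{\overline{\mathbb{F}}_\ell}
\DeclareMathOperator{\Av}{Av}
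\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ann}{Ann}

\title[The geometric Whittaker model over Artinian rings]{Existence and uniqueness of the symmetric monoidal structure of the Geometric Whittaker Model over Artinian rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be an Artinian local Gorenstein ring with perfect residue field $k$ of characteristic $p>0$, and let $\bG$ be a quasi-split reductive group over $R$. We view $\bG(R)$ as a perfect algebraic group over $k$ and study its bi-Whittaker category, with rational, integral or modular $\ell$-adic coefficients. For $R=k=\bar k$ and $\Qbar$-coefficients, Bezrukavnikov and Deshpande showed that this triangulated category is symmetric monoidal, and Roy Choudhury and Deshpande recovered the commutativity constraint from Gelfand's anti-involution.

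We prove that Gelfand's trick yields an $\mathbb E_\infty$-monoidal structure whenever $R=k$ or $p$ is good. If $R=k$, or if $p$ is good and the centre is smooth, the structure is unique up to a contractible choice among those given by kernels. The main step is to show that the kernels of iterated convolution are simple perverse sheaves.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $k$ be a perfect field of characteristic $p>0$, let $\ell\neq p$ be a prime, and let $R$ be an Artinian local ring with maximal ideal $\fm$ and residue field $k$. For an affine $R$-scheme $\mathbf X$ of finite type, we regard $\mathbf X(R)$ as a perfect $k$-scheme by the Greenberg construction. Its points in a perfect $k$-algebra $B$ are $\mathbf X(R\otimes_{\mathbb W(k)}\mathbb W(B))$, where $\mathbb W$ denotes Witt vectors.

Let $\bG$ be a quasi-split reductive group scheme over $R$ with a pinning. Thus we have a Borel subgroup $\bT\bU$, and a homomorphism $f:\bU\to\mathbb G_a$ which, over an unramified extension, is the sum of the simple root coordinates. Let $\bZ$ be the centre, $W$ the absolute Weyl group and $w_0$ its longest element. We write $G=\bG(R)$, $T=\bT(R)$, $U=\bU(R)$ and $d=\dim U$.

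Fix a multiplicative local system $\E$ on the additive group $R$ which is \emph{primitive}: over $\bar k$ it is non-trivial on every non-zero ideal. Such an $\E$ exists exactly when $R$ is Gorenstein, in which case it suffices to extend an Artin--Schreier sheaf from the socle. Examples are $R=k$, $k[t]/t^r$, $\mathbb W(k)/p^r$ and $k[x,y]/(x^a,y^b)$. Put $\L=f^*\E$. For $R=k=\bar k$, every non-degenerate multiplicative local system on $U$ has this form \cite[\S3]{RCD}.

Let $O$ be the ring of integers of a finite extension $E/\mathbb Q_\ell$ over which $\E$ is defined, and let $\varpi$ be a uniformizer. The coefficient ring $\Lambda$ is any of $E$, $O$, $O/\varpi^n$, $\Qbar$, $\Fbar$. We write $\D(X)$ for the stable $\infty$-category of constructible $\Lambda$-complexes of finite Tor-dimension on $X$. The object $e=\L[2d](d)$ is a closed idempotent for convolution with compact supports on $\D(G)$. The \emph{bi-Whittaker category} is the monoidal category $\Wh=e\D(G)e$, with unit $e$.

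The group $G$ has a canonical anti-involution $\Psi$ preserving $(U,\L)$. Gelfand's trick is the observation that an isomorphism $\theta:\Psi^*\to\mathrm{Id}$ on $\Wh$ produces isomorphisms
\begin{equation}\label{eq:gelfand}
\F*\G\cong\Psi^*(\F*\G)\cong\Psi^*\G*\Psi^*\F\cong\G*\F .
\end{equation}
The following is known.

\begin{Theorem}[{\cite[Thm.~1.4]{BD}, \cite[Thm.~1.2]{RCD}}]\label{thm:known}
Let $R=k=\bar k$ and $\Lambda=\Qbar$. The triangulated category underlying $\Wh$ is monoidally equivalent to the category of $W$-equivariant central complexes on $T$, and so is symmetric monoidal. Its commutativity constraint is given by \eqref{eq:gelfand} for a natural isomorphism $\theta:\Psi^*\to\mathrm{Id}$.
\end{Theorem}

The first assertion is due to Bezrukavnikov and Deshpande. The second is due to Roy Choudhury and Deshpande, who construct $\theta$ by gluing perverse sheaves along Bruhat cells and obtain the hexagon axiom by comparison with the first. For $D$-modules on a complex reductive group, the symmetric monoidal structure is studied in \cite{BZG,Gi,GG}.

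To state our result, we remember that convolution is given by kernels. In \S\ref{sec:kernels} we lift $\Wh$ to an associative algebra $\sW$ in the symmetric monoidal $\infty$-category $\K$ whose morphisms are kernels. An $\mathbb E_r$-algebra structure on $\sW$ gives an $\mathbb E_r$-monoidal structure on $\Wh$. For $R=k$ we also have the monoidal functor $\zeta:\Wh\to\D(T)$ of \cite{BD}, recalled in \S\ref{sec:field}.

\begin{Theorem}\label{thm:main}
Assume that
\begin{equation}\label{eq:hyp}
R=k,\qquad\text{or}\qquad p\text{ is good for }\bG\text{ and }\bZ\text{ is smooth.}
\end{equation}
Then, for every coefficient ring $\Lambda$ as above, the following hold.
\begin{enumerate}
\item[(i)] There is a unique isomorphism of kernels $\theta:\Psi^*\to\mathrm{Id}$ whose value on $e$ is the canonical isomorphism $\Psi^*e\cong e$.
\item[(ii)] For each $2\le r\le\infty$, the space of $\mathbb E_r$-algebra structures on $\sW$ extending convolution is contractible. In particular $\Wh$ is a symmetric monoidal $\infty$-category. Its commutativity constraint is \eqref{eq:gelfand}.
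\item[(iii)] If $R=k$, then $\zeta$ carries this constraint to the usual one on $\D(T)$. In the setting of Theorem~\ref{thm:known}, it is the constraint of \cite{BD} and \cite{RCD}.
\end{enumerate}
If $p$ is good and $\bZ$ is arbitrary, there still exist an isomorphism $\theta$ as in \textup{(i)} and an $\mathbb E_\infty$-structure on $\sW$ with constraint \eqref{eq:gelfand}.
\end{Theorem}

Hypothesis \eqref{eq:hyp} holds for $GL_n$ over every $R$, and for every $\bG$ when $p$ is very good. The primitivity of $\E$ cannot be dropped (Remark~\ref{rk:primitive}). We expect the existence statement to hold for all $p$, but we do not prove it when $R\ne k$ and $p$ is bad.

Compared with Theorem~\ref{thm:known} there are two difficulties. When $R\neq k$, we have neither a Bruhat decomposition to glue along nor an equivalence with sheaves on the torus. Secondly, an $\mathbb E_\infty$-structure involves infinitely many coherences. Both are resolved by the following statement about the kernel $K_n\in\D(G^n\times G)$ of the $n$-fold product on $\Wh$.

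\begin{Theorem}\label{thm:simple}
Assume \eqref{eq:hyp}, that $k=\bar k$, and that $\Lambda$ is $\Qbar$ or $\Fbar$. Then for every $n\geq0$ the kernel $K_n$ is a shift of a simple perverse sheaf.
\end{Theorem}

The case $n=1$ reduces the construction of $\theta$ to the open cell, where it is immediate. The cases $n\ge2$ force all the coherences. Theorem~\ref{thm:known} is used only for the last sentence of (iii).

We prove Theorem~\ref{thm:simple} for $R=k$ in \S\ref{sec:field}, using the cleanness theorem of Bezrukavnikov, Braverman and Mirkovi\'c \cite{BBM} and a theorem of Laumon. For $R\neq k$ we prove it in \S\ref{sec:ring}, by Fourier transform along a congruence subgroup. This is a geometric form of the Clifford theory used for representations of groups over finite rings, for instance in the multiplicity one theorem of Patel and Singla in type $A$ \cite{PS}. The idea of studying a commutative product through its kernel appears in \cite{KO}.

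\section{The bi-Whittaker category and its kernels}\label{sec:kernels}

\subsection{Conventions}
A \emph{variety} is the perfection of a separated $k$-scheme of finite type, and smooth means perfectly smooth \cite[App.~A]{Zhu}. If $\mathbf X\to\mathbf Y$ is a smooth morphism of affine $R$-schemes, then $\mathbf X(R)\to\mathbf X(k)\times_{\mathbf Y(k)}\mathbf Y(R)$ is a tower of affine space bundles. So the Greenberg construction preserves smoothness, and connectedness of the geometric fibres of smooth morphisms.

Whenever we discuss perverse sheaves, $k=\bar k$, $\Lambda$ is $\Qbar$ or $\Fbar$, and Tate twists are omitted. A complex is called \emph{simple} if it is a shift of a simple perverse sheaf. We use two facts from \cite[\S\S4.1--4.2]{BBD} throughout. If $h$ is affine, then $h_!$ is left t-exact and $h_*$ is right t-exact (Artin's theorem). If $h$ is smooth and surjective with connected fibres, then $\F$ is simple if and only if $h^*\F$ is.

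For a connected unipotent group $V$ with a multiplicative local system $\chi$, put $e_\chi=\chi[2\dim V](\dim V)$; see \cite{BoDr2}. Suppose $V$ acts on $X$ through $a:V\times X\to X$. The $(V,\chi)$-equivariant complexes, those with $a^*\F\cong\chi\boxtimes\F$, form a full subcategory of $\D(X)$ that is stable under perverse truncations and subquotients. The inclusion has left adjoint $e_\chi*(-)$ and right adjoint $a_*(\chi\boxtimes-)$. An equivariant complex vanishes at every point whose stabilizer contains a connected subgroup on which $\chi$ is non-trivial.

\subsection{The algebra $\sW$}
Consider the symmetric monoidal $\infty$-category of kernels \cite[\S4]{HM}. Its objects are varieties, its tensor product is the product, and $\Map(X,Y)$ is the space of objects of $\D(X\times Y)$. A kernel $K$ acts by $\F\mapsto \mathrm{pr}_{Y!}(K\otimes \mathrm{pr}_X^*\F)$, and in this way $X\mapsto\D(X)$ is a lax symmetric monoidal functor. Let $\K$ be the idempotent completion, viewed inside presheaves. Multiplication makes $G$ an associative algebra in $\K$.

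For a variety $Y$, put $\Wh(Y)=e\D(Y\times G)e$. The spaces of objects of the $\Wh(Y)$ form a subpresheaf of the presheaf represented by $G$, and $\F\mapsto e*\F*e$ is a retraction onto it. This defines an object $\sW\in\K$. It is closed under convolution and has the two-sided unit $e$, so it is an associative algebra \cite[\S5.4.3]{HA}. The functor $\D$ takes $\sW$ to the monoidal category $\Wh$.

The space $\Map(\sW^{\otimes n},\sW)$ consists of the complexes on $G^n\times G$ that are bi-equivariant for $\L^{-1}$ in each of the first $n$ variables and for $\L$ in the last. The $n$-fold product is the kernel
\begin{equation}\label{eq:Kn}
\begin{gathered}
K_n=\mu_!\big(\Lambda_{G^n}\boxtimes e^{\boxtimes(n+1)}\big),\qquad \mu:G^n\times U^{n+1}\to G^n\times G,\\
\mu(g_1,\dots,g_n;u_0,\dots,u_n)=(g_1,\dots,g_n;\,u_0g_1u_1\cdots g_nu_n).
\end{gathered}
\end{equation}
Its fibre over $(g_1,\dots,g_n)$ is $e*\delta_{g_1}*e*\cdots*\delta_{g_n}*e$. In particular $K_0=e$, which is simple, and $K_1$ is the identity of $\sW$. Inserting $e$ into one input turns $K_n$ into $K_{n-1}$, so $K_n\neq0$.

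\section{Construction of the anti-involution}

We adapt \cite[\S3]{RCD} to the base $R$. Suppose first that $\bG$ is split. Let $x_{\pm\alpha}$ be the root homomorphisms attached by the pinning to a simple root $\alpha$, and put $\alpha^*=-w_0\alpha$. By the isomorphism theorem for pinned groups \cite[\S6.1]{Co}, there is a unique automorphism $\tau$ of $\bG$ with $\tau(t)=w_0(t)^{-1}$ on $\bT$ and $\tau(x_{\pm\alpha}(c))=x_{\pm\alpha^*}(-c)$. Put $\Psi(g)=\tau(g)^{-1}$. This is an anti-involution with
\[
\Psi(t)=w_0(t),\qquad \Psi(x_{\pm\alpha}(c))=x_{\pm\alpha^*}(c),\qquad f\circ\Psi=f .
\]
By uniqueness it descends to the quasi-split case. The equality $f\circ\Psi=f$ gives the canonical isomorphism $\Psi^*e\cong e$, and $\Psi^*$ is an anti-monoidal endomorphism of $\sW$ with kernel $K_1'=(\mathrm{id}\times\Psi)^*K_1$.

Let $k=\bar k$. Put $n_\alpha=x_\alpha(1)x_{-\alpha}(-1)x_\alpha(1)$, and let $\dot w_0$ be the product of the $n_\alpha$ along a reduced expression of $w_0$. This does not depend on the expression, since the $n_\alpha$ satisfy the braid relations. The subvariety $G^\circ=UT\dot w_0U\cong U\times T\times U$ is open in $G$.

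\begin{lemma}\label{lem:cell}
On $G^\circ\times G^\circ$, the kernels $K_1$ and $K_1'$ are isomorphic, and each is a shifted rank one local system on a smooth connected closed subvariety.
\end{lemma}

\begin{proof}
We have $\Psi(n_\alpha)=n_{\alpha^*}$. Reversing a reduced expression of $w_0$ and applying $\alpha\mapsto\alpha^*$ gives another one, so $\Psi(\dot w_0)=\dot w_0$. Hence $\Psi(t\dot w_0)=\dot w_0\,w_0(t)=t\dot w_0$, that is, $\Psi$ fixes $T\dot w_0$ pointwise.

By \eqref{eq:Kn}, the restriction of $K_1$ is supported on the pairs $(u_1su_2,\,u_3su_4)$ with $s\in T\dot w_0$ and $u_i\in U$. There it is a shift of the pullback of $\E$ under $f(u_3)+f(u_4)-f(u_1)-f(u_2)$. Since $\Psi(u_3su_4)=\Psi(u_4)s\Psi(u_3)$, both the subvariety and the function are invariant under $\mathrm{id}\times\Psi$.
\end{proof}

\section{Simplicity of the kernels over a field}\label{sec:field}

In this section $R=k=\bar k$, and $p$ and $G$ are arbitrary. Let $B^-=TU^-$ be the opposite Borel subgroup and $e^-=\Lambda_{U^-}[2d]$. The Bruhat decomposition gives:
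\begin{equation}\label{eq:stab}
\begin{gathered}
\text{if $g\notin UB^-$, then $U\cap gU^-g^{-1}$ contains a $U$-conjugate}\\
\text{of a simple root subgroup, on which $\L$ is non-trivial.}
\end{gathered}
\end{equation}

\subsection{Averaging functors}
For a $G$-variety $X$, let $\D_\L(X)$ and $\D_{U^-}(X)$ be the categories of $(U,\L)$-equivariant and $U^-$-equivariant complexes. For $?\in\{!,*\}$ define
\begin{align*}
\Av_?&:\D_{U^-}(X)\to\D_\L(X),& \F&\mapsto a_?(\L[d]\boxtimes\F),\\
\av_?&:\D_\L(X)\to\D_{U^-}(X),& \F&\mapsto a_?(\Lambda_{U^-}[d]\boxtimes\F).
\end{align*}
Then $\av_!$ is left adjoint to $\Av_*$, and $\Av_!$ is left adjoint to $\av_*$.

The next lemma is due to Bezrukavnikov, Braverman and Mirkovi\'c \cite{BBM}. We repeat their argument, since we need it for all $p$ and for modular coefficients.

\begin{lemma}\label{lem:clean}
The natural map $\Av_!\to\Av_*$ is an isomorphism.
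\end{lemma}

\begin{proof}
The action map is the composite of the open immersion $j:U\times X\to G\times^{B^-}X$ and a proper map. So it suffices to show that $j_*(\L\boxtimes\F)$ vanishes off the image of $j$. Pull it back to $G\times X$. We get the direct image of the complex on $UB^-\times X$ with value $\L_u\otimes\F_{bx}$ at $(ub,x)$. That complex is $(U,\L)$-equivariant for left translation on the first factor. As $\F$ is $U^-$-equivariant, it is also $U^-$-equivariant for right translation on the first factor. Its direct image has the same equivariance, and so vanishes off $UB^-\times X$ by \eqref{eq:stab}.
\end{proof}

We write $\Av$ for this functor.

\begin{lemma}\label{lem:exact}
The functors $\Av$, $\av_!$ and $\av_*$ are t-exact, and $\av_!$ is conservative.
\end{lemma}

\begin{proof}
The functor $\Av$ is t-exact by Artin's theorem and Lemma~\ref{lem:clean}. Its left adjoint $\av_!$ is therefore right t-exact, and it is left t-exact by Artin's theorem. The case of $\av_*$ is dual.

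Suppose $\F\in\D_\L(X)$ and $\av_!\F=0$. Then $\Lambda_{gU^-g^{-1}}*\F=0$ for all $g\in G$. For $g\in UB^-$ this follows from the equivariance of $\F$, and for the other $g$ it follows from \eqref{eq:stab}. Let $\mathrm{Spr}$ be the Springer sheaf, the direct image of $\Lambda[2d]$ under the Springer resolution of the unipotent variety. Base change over the flag variety gives $\mathrm{Spr}*\F=0$.

In characteristic zero coefficients, $\delta_1$ is a summand of $\mathrm{Spr}$ and we are done, as in \cite{MV}. In general, $\mathrm{Spr}$ is perverse by semismallness, and $\Hom(\delta_1,\mathrm{Spr})=H_{2d}(G/B^-,\Lambda)\neq0$. So there is an exact sequence of perverse sheaves $0\to\delta_1\to\mathrm{Spr}\to Q\to0$, and $Q*\F\cong\F[1]$. But $Q*(-)$ is left t-exact, because the action map $G\times X\to X$ is affine. Considering the lowest perverse cohomology of $\F$, we get $\F=0$.
\end{proof}

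\subsection{The functor $\zeta$}
By \eqref{eq:stab}, objects of $e^-\D(Y\times G)e$ vanish off the open subset $Y\times U^-TU$. Hence
\begin{equation}\label{eq:torus}
\D(Y\times T)\longrightarrow e^-\D(Y\times G)e,\qquad C\longmapsto e^-*C*e
\end{equation}
is an equivalence, and it is t-exact up to a shift. Following \cite{BD}, define $\zeta:\Wh(Y)\to\D(Y\times T)$ by $e^-*\F=e^-*\zeta(\F)*e$. Complexes on $T$ commute with $e^-$, so $\zeta$ is monoidal. This definition makes sense for every $k$ and $\Lambda$. By Lemma~\ref{lem:exact}, $\zeta$ is conservative and t-exact up to a shift. Therefore
\begin{equation}\label{eq:reflect}
\text{if $\zeta(\F)$ is simple, then so is $\F$.}
\end{equation}

We shall use Laumon's theorem: for a morphism $h$ of varieties over an algebraically closed field, $h_!$ and $h_*$ induce the same map on Grothendieck groups. See \cite{La} for $\Qbar$, and \cite[Thm.~9.2]{Zhe} for both kinds of coefficients.

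\begin{prop}\label{prop:graph}
Let $\phi:T\to S$ be a homomorphism of tori such that $\phi\circ w\neq\phi$ for all $w\in W\setminus\{1\}$, and let $\Gamma\subset T\times S$ be its graph. Then $e*e^-*\Lambda_\Gamma*e\in\D(G\times S)$ is simple.
\end{prop}

\begin{proof}
Let $G$ act on $G\times S$ by left translation. By \eqref{eq:torus}, a shift $\cP$ of $e^-*\Lambda_\Gamma*e$ is a simple perverse sheaf. We must show that the perverse sheaf $M=\Av(\cP)$ is simple.

We claim that $\cP$ has multiplicity one in $\av_!M=e^-*\L*\cP$. Let $\L_w$ be the extension by zero of the restriction of $\L$ to $U\cap B^-wB^-$, and put $P_w=e^-*\L_w*e^-$. In the Grothendieck group,
\[
[\av_!M]=\sum_{w\in W}[P_w*\cP].
\]
As $U\cap B^-=\{1\}$, the term for $w=1$ is $[\cP]$.

Let $w\neq1$, with representative $\dot w$. The complex $P_w$ is $U^-$-bi-equivariant and is extended by zero from $B^-\dot wB^-$, so it is determined by its restriction to $T\dot w$. For $t\in T(k)$, the map $g\mapsto t\,g\,w^{-1}(t)^{-1}$ fixes $T\dot w$ pointwise. Hence $\delta_t*P_w\cong P_w*\delta_{w^{-1}(t)}$. Since $\cP$ is invariant under left translation by $\Gamma(k)$, the complex $P_w*\cP$ is invariant under left translation by all the elements $(t,\phi(w^{-1}(t)))$. These translations thus permute the finitely many composition factors of its perverse cohomology. On the other hand, $\cP$ has infinitely many non-isomorphic translates under them, because $t\mapsto\phi(w^{-1}(t))\phi(t)^{-1}$ is a non-trivial homomorphism of tori. So $\cP$ is not one of these composition factors, and the claim follows. In particular $M\neq0$.

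Now suppose $0\to M'\to M\to M''\to0$ is exact with $M'$ and $M''$ non-zero. Adjunction gives non-zero maps of perverse sheaves $\av_!M'\to\cP$ and $\cP\to\av_*M''$. By Laumon's theorem $[\av_*M'']=[\av_!M'']$. So $\cP$ occurs in both $\av_!M'$ and $\av_!M''$, which contradicts the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simple} for $R=k$]
View $K_n$ as an object of $\Wh(G^n)$. Up to a shift, $\zeta(K_1)$ is the restriction of $e^-*K_1$ to $G\times T$. Solving the equation $vugu'=t$ for $g$ shows that it is the $!$-direct image of $\L^{-1}\boxtimes\Lambda\boxtimes\Lambda\boxtimes\L^{-1}$ under
\[
U\times U^-\times T\times U\to G\times T,\qquad (u,v,t,u')\mapsto(uvtu',t).
\]
Since $\zeta$ is monoidal, $\zeta(K_n)$ is the convolution along $T$ of $n$ copies of $\zeta(K_1)$, with independent parameters in $G$. Up to a shift, this is the complex of Proposition~\ref{prop:graph} for the reductive group $G^n$, the local system $(\L^{-1})^{\boxtimes n}$, and the multiplication map $\phi:T^n\to T$. No non-trivial element of $W^n$ fixes $\phi$. Hence $\zeta(K_n)$ is simple, and so is $K_n$ by \eqref{eq:reflect}.
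\end{proof}

\section{Simplicity of the kernels over an Artinian ring}\label{sec:ring}

In this section $k=\bar k$, $R\neq k$ and $p$ is good. Let $\fg$ and $\fu$ be the Lie algebras of $\bG$ and $\bU$, and let $\fg_k,\fu_k$ be their reductions. For an ideal $\fa$, let $G^\fa$ be the kernel of $G\to\bG(R/\fa)$, and put $U^\fa=U\cap G^\fa$. The Serre dual of a connected commutative unipotent group $V$ is denoted by $V^*$. It parametrizes multiplicative local systems, and $V\mapsto V^*$ is an exact duality \cite{BoDr1}.

\subsection{An ideal of square zero}
Since $\E$ is primitive, the pairing $\E(xy)$ defines an injective map $R\to R^*$, which is an isomorphism for dimension reasons. It identifies $\fa^*$ with $R/\Ann(\fa)$ for every ideal $\fa$. Taking $\fa=\fm$, we see that the socle of $R$ has length one.

The socle has square zero. Choose $I$ maximal among the ideals of square zero that contain it, and put $J=\Ann(I)$. Then $I\subset J\subset\fm$.

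\begin{lemma}\label{lem:ideal}
Either $J=I$, or $J=I+Rz$ where $\fm z\subset I$ and $z^2$ spans the socle.
\end{lemma}

\begin{proof}
By maximality, no $z\in J\setminus I$ has $z^2=0$. Suppose there is an ideal $I\subset I'\subset J$ with $I'/I$ of length two. If $I'/I\cong k^2$, then squaring is a quadratic form on $I'/I$ with values in the socle, and it has a non-trivial zero. Otherwise $I'=I+Ry$, and $z=ty\notin I$ for some $t\in\fm$; then $z^2=(tz)y\in IJ=0$. Both cases are impossible, so $J/I$ has length at most one. If $z$ generates $J/I\ne0$, then $z^2\neq0$ and $\fm z^2\subset Iz=0$.
\end{proof}

Put $A=G^I\cong\fg\otimes_RI$ and $N=G^J$. As $IJ=0$, the group $A$ is central in $N$. The pairing $\E(\langle\xi,x\rangle)$ gives a $G$-equivariant identification $A^*=\fg^*(R/J)$. Let
\[
\Sigma=\{\xi\in\fg^*:\xi|_\fu=df\},
\]
an affine space over $R$. The points of $A^*$ that restrict to $\L$ on $U^I$ form $\Sigma(R/J)$.

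\subsection{The Kostant slice}
The following is the only place where the goodness of $p$ is used.

\begin{lemma}\label{lem:kostant}
Suppose that $\bZ$ is a torus.
\begin{enumerate}
\item[(i)] The coadjoint action map $\bG\times\Sigma\to\fg^*$ is smooth, and its geometric fibres are connected or empty.
\item[(ii)] The map $\bU\times\Sigma\to\Sigma\times\Sigma$, $(u,\xi)\mapsto(u\xi,\xi)$, is a closed immersion.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) This can be checked on the special fibre, so we work over $k$. As $\bZ$ is a torus, we may replace the factor $\bG$ by the adjoint group $\bG_{\mathrm{ad}}$.

Suppose first that $\bG$ is a product of general linear groups and of adjoint simple groups not of type $A$. Then $\fg^*\cong\fg$, and $\Sigma$ becomes $F+\Lie(\bT\bU)$ for a principal nilpotent $F$. By Kostant's theorem in the form of \cite[\S\S3.1--3.2]{Ri}, the elements of $\Sigma$ are regular, the action map is submersive, and $\bG$-conjugate elements of $\Sigma$ are $\bU$-conjugate. So the fibre over $x\in\Sigma$ is isomorphic to $\bG_x\bU$, and it remains to see that the centralizer $\bG_x$ is connected. Let $x=x_s+x_n$ be the Jordan decomposition. The centralizer of $x_s$ is a Levi subgroup $L$ \cite{St}, and its centre is connected because $\bZ$ is. The element $x_n$ is regular nilpotent in $\Lie L$, so its centralizer in $L$ is the product of this centre and a connected unipotent group \cite{Sp}.

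In general, choose a group $\bG'$ of the above form with the same adjoint group as $\bG$. The group $\mathbf H=\bG\times_{\bG_{\mathrm{ad}}}\bG'$ is a central extension of $\bG'$ by $\bZ$. The fundamental group of $\bG'_{\mathrm{der}}$ has order prime to $p$, so $\mathbf H_{\mathrm{der}}\to\bG'_{\mathrm{der}}$ is \'etale and $\Lie\mathbf H_{\mathrm{der}}\cap\Lie\bZ=0$. Choose a complement to $\Lie\bZ$ in $\Lie\mathbf H$ containing $\Lie\mathbf H_{\mathrm{der}}$. It is $\mathbf H$-stable, and it maps isomorphically onto $\fg'$. We obtain a $\bG_{\mathrm{ad}}$-equivariant map $\fg'\to\fg$ that is the identity on $\fu$. The preimage of $\Sigma'$ under the dual map $\fg^*\to\fg'^*$ is $\Sigma$. Hence $\bG_{\mathrm{ad}}\times\Sigma\to\fg^*$ is a base change of $\bG_{\mathrm{ad}}\times\Sigma'\to\fg'^*$.

(ii) We use the standard grading argument; compare \cite[\S3.2]{Ri}. Let $\xi_0\in\Sigma$ be the point that vanishes on the opposite Borel subalgebra. By (i), the map $y\mapsto\xi_0([y,-])$ from $\fg_k$ to $\fu_k^*$ is surjective. So its transpose $\fu\to\fu^\perp$, $x\mapsto\mathrm{ad}^*_x\xi_0$, is injective modulo $\fm$. It is homogeneous for the grading by height, and we choose a graded complement $\mathfrak s$ to its image.

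Let $\mathbb G_m$ act on $\bU$ through $\check\rho$, and on $\Sigma$ by $\xi\mapsto t\,\mathrm{Ad}^*_{\check\rho(t)}\xi$. The action map $\bU\times(\xi_0+\mathfrak s)\to\Sigma$ is then an equivariant morphism of affine spaces with positive weights. It is an isomorphism on tangent spaces at the fixed points, hence an isomorphism. This implies (ii).
\end{proof}

\subsection{Fourier transform}
Let a connected commutative unipotent group $V$ act on $X$, and let $\mathcal U$ be the universal local system on $V^*\times V$. Put
\[
\Phi(\F)=(\mathrm{id}\times a)_!(\mathcal U\boxtimes\F)[2\dim V]\in\D(V^*\times X).
\]
Its restriction to $\{\chi\}\times X$ is $e_\chi*\F$. It has the following properties.
\begin{enumerate}
\item[(F1)] $\F$ is simple, or zero, if and only if $\Phi(\F)$ is.
\item[(F2)] $\Phi$ commutes with the action of any group that acts compatibly on $V$ and $X$, and with convolution by complexes on that group.
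\item[(F3)] Let $V_0\subset V$ be a connected closed subgroup, let $\chi_0\in V_0^*$, and let $\Sigma_0\subset V^*$ be the set of extensions of $\chi_0$. Then $\Phi(e_{\chi_0}*\F)$ is the extension by zero of $\Phi(\F)|_{\Sigma_0\times X}$.
\end{enumerate}
For (F1), note that up to a shift $\Phi(\F)$ is the Fourier--Deligne transform along $V$ of the pullback of $\F$ under $(v,x)\mapsto v^{-1}x$. This transform is an equivalence, by the inversion formula \cite{BoDr1}, whose proof uses only that non-trivial multiplicative local systems have no cohomology. The transform and its inverse are both left t-exact by Artin's theorem, so both are t-exact. Property (F2) is base change. Property (F3) holds because $e_\chi*e_{\chi_0}$ is $e_\chi$ for $\chi\in\Sigma_0$ and is zero otherwise.

\begin{lemma}\label{lem:transversal}
In the setting of \textup{(F3)}, let a connected group $H$ act compatibly on $V$ and $X$, and let $\F$ be simple and $H$-equivariant. Suppose that $\Phi(\F)$ is supported on $\Omega\times X$, where $\Omega\supset\Sigma_0$ is closed and $H$-stable. Suppose also that $H\times\Sigma_0\to\Omega$ is smooth with connected or empty fibres. Then $e_{\chi_0}*\F$ is simple or zero.
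\end{lemma}

\begin{proof}
The map $H\times\Sigma_0\times X\to\Omega\times X$, $(h,\chi,x)\mapsto(h\chi,hx)$, is smooth with connected or empty fibres. So the pullback of $\Phi(\F)$ under it is simple or zero. By equivariance this pullback is $\Lambda_H\boxtimes\Phi(\F)|_{\Sigma_0\times X}$. Now apply (F3) and (F1).
\end{proof}

\subsection{Averaging preserves simplicity}
For a subgroup $H\subset G$, let $\Delta H\subset G\times G$ be its diagonal copy. The next result is an analogue for $R\neq k$ of a conjecture in \cite[\S1]{BBM} on conjugation equivariant sheaves.

\begin{prop}\label{prop:averaging}
Suppose that $\bZ$ is a torus. Let $G\times G$ act on $X=G\times G\times Y$ by left translation, and let $\F\in\D(X)$ be simple and $\Delta G$-equivariant. Then $e*\F$, formed using the action of $U\times1$, is simple or zero.
\end{prop}

\begin{proof}
Subgroups of $G$ act through $G\times1$ unless we say otherwise. Let $e^I$ and $e^J$ be the idempotents attached to the restrictions of $\L$ to $U^I$ and $U^J$. Put $\F_1=e^I*\F$ and $\F_2=e^J*\F_1$, so that $e*\F=e*\F_2$. We show in turn that $\F_1$, $\F_2$ and $e*\F_2$ are simple, stopping if one of them is zero.

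\emph{Step 1.} Apply Lemma~\ref{lem:transversal} with $V=A$, $V_0=U^I$, $H=\Delta G$ and $\Omega=A^*$. The map $G\times\Sigma(R/J)\to\fg^*(R/J)$ is smooth with connected or empty fibres, by Lemma~\ref{lem:kostant}(i). So $\F_1$ is simple or zero. It is $\Delta N$-equivariant, because $N$ centralizes $U^I$.

\emph{Step 2.} If $J=I$, then $\F_2=\F_1$. Otherwise let $z$ be as in Lemma~\ref{lem:ideal}. It identifies $N/A$ with $\fg_k$, and the commutator of $y,x\in N$ is $z^2[\bar y,\bar x]\in A$.

The group $V'=[U^J,U^J]$ is connected and lies in $U^I$, and $\L$ is trivial on it. So $\F_1$ descends to a simple $\Delta N$-equivariant complex on the variety $V'\backslash X$. The commutative group $V=U^JA/V'$ acts on this variety, and $\Delta N$ acts compatibly on $V$. By (F3), the transform $\Phi$ of our complex is supported over
\[
\Omega=\{\chi\in V^*:\chi|_{U^I}\cong\L\}.
\]
Put $V_0=U^J/V'$ and $\Sigma_0=\{\chi\in V^*:\chi|_{U^J}\cong\L\}$.

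Restriction to $A$ makes $\Omega$ a torsor over $\Sigma(R/J)$ under the Serre dual of $U^JA/A=\fu_k$. We identify this dual with $\fu_k^*$ by means of $\E(z^2\,\cdot)$. Since $U^J\cap A=U^I$, the subvariety $\Sigma_0$ is a section of the torsor, so $\Omega\cong\fu_k^*\times\Sigma(R/J)$. By the commutator formula, $y\in N$ acts on the fibre over $\xi$ as translation by $\pm\bar\xi([\bar y,-])$, where $\bar\xi$ is the reduction of $\xi$ modulo $\fm$. For every $\xi$, the linear map $\fg_k\to\fu_k^*$, $\bar y\mapsto\bar\xi([\bar y,-])$, is surjective by Lemma~\ref{lem:kostant}(i). Thus $N\times\Sigma_0\to\Omega$ is an $A$-torsor followed by a surjection of vector bundles over $\Sigma(R/J)$. Lemma~\ref{lem:transversal}, with $H=\Delta N$, shows that $\F_2$ is simple or zero.

\emph{Step 3.} Now take $V=A\times A\subset G\times G$. The complex $\F_2$ is $(U^J,\L)$-equivariant, and it is $\Delta A$-equivariant because $A$ centralizes $U^J$. By (F3), the simple complex $\Phi(\F_2)$ is supported on
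\[
X_0=\{(\xi,-\xi,x):\xi\in\Sigma(R/J),\ x\in X\}\subset V^*\times X .
\]
The group $U$ acts on $V^*\times X$ by $u(\xi,\xi',x)=(u\xi,\xi',ux)$. The subgroup $U^J$ preserves $X_0$, and $U/U^J=\bU(R/J)$. By Lemma~\ref{lem:kostant}(ii), the action map $U\times^{U^J}X_0\to V^*\times X$ is a closed immersion. The simple complex $\L\boxtimes\Phi(\F_2)$ on $U\times X_0$ descends to $U\times^{U^J}X_0$. The direct image of the descended complex is simple, and it is a shift of $e*\Phi(\F_2)=\Phi(e*\F_2)$. We conclude by (F1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simple} for $R\neq k$]
Let $n\geq1$, and suppose first that $\bZ$ is a torus. Write points of $G^n\times G$ as $(g_1,\dots,g_n;g_0)$. There are $n+1$ commuting actions of $G\times G$ on this variety. In the $i$-th action, $(a,b)$ changes two coordinates as follows:
\begin{align*}
i=0:&\quad (g_0,g_1)\mapsto(ag_0,\,bg_1),\\
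0<i<n:&\quad (g_i,g_{i+1})\mapsto(g_ia^{-1},\,bg_{i+1}),\\
i=n:&\quad (g_n,g_0)\mapsto(g_na^{-1},\,g_0b^{-1}).
\end{align*}
After inverting coordinates, each action has the form required in Proposition~\ref{prop:averaging}. The constant sheaf on $\{g_0=g_1\cdots g_n\}$ is simple, and it is $\Delta G$-equivariant for each action. By \eqref{eq:Kn}, $K_n$ is obtained from it by applying $e*(-)$ for each action in turn. Each application preserves equivariance for the remaining diagonals. As $K_n\neq0$, it is simple.

Now suppose only that $\bZ$ is smooth. Put
\begin{equation}\label{eq:tilde}
\widetilde\bG=(\bG\times\bT)/\bZ,
\end{equation}
with $\bZ$ embedded antidiagonally. This group contains $\bG$, has the same $\bU$ and $f$, and its centre $\mathbf C\cong\bT$ is a torus. Write $C=\mathbf C(R)$ and $Z=\bZ(R)$. Since $\bZ$ is smooth, $\widetilde G=G\times^ZC$.

The simple kernel $\widetilde K_n$ of $\widetilde G$ is equivariant for the action of $C^n$ given by $(c_1g_1,\dots,c_ng_n;c_1\cdots c_ng_0)$. It is supported on
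\[
\{g_0\in g_1\cdots g_nG\}\cong C^n\times^{Z^n}(G^n\times G),
\]
and it restricts to $K_n$ on $G^n\times G$. So, up to a shift, $K_n$ is simple as a $Z^n$-equivariant perverse sheaf. By Clifford's argument it is semisimple, and $Z^n$ permutes its isotypic components transitively.

For $n=1$, the group $Z$ preserves $G^\circ\times G^\circ$, so every simple summand has non-zero restriction to this open set. Lemma~\ref{lem:cell} then shows that $K_1$ is simple.

For general $n$, inserting $e$ into all inputs gives an algebra homomorphism $\epsilon:\End(K_n)\to\End(e)=\Lambda$. Inserting $e$ into all inputs except the $i$-th factors $\epsilon$ through $\End(K_1)=\Lambda$, equivariantly for the $i$-th copy of $Z$. Hence $\epsilon$ is $Z^n$-invariant. But $\End(K_n)$ is a product of matrix algebras which $Z^n$ permutes transitively. The existence of an invariant character forces $\End(K_n)=\Lambda$, so $K_n$ is simple.
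\end{proof}

\section{Construction of the symmetric monoidal structure}\label{sec:construction}

We return to an arbitrary perfect field $k$ and an arbitrary $\Lambda$. All our kernels are obtained by extension of scalars from $O$.

\begin{lemma}\label{lem:rigid}
Let $K,K'$ be constructible $O$-complexes on a variety over $k$. Suppose that over $\bar k$ they become simple and isomorphic after extension of scalars to $\Qbar$, and also after extension of scalars to $\Fbar$. Then for every $\Lambda$:
\begin{enumerate}
\item[(i)] over $\bar k$, the module $\Hom(K_\Lambda,K'_\Lambda)$ is free of rank one, generated by an isomorphism;
\item[(ii)] over $k$, we have $\Ext^i(K_\Lambda,K'_\Lambda)=0$ for $i<0$, and $\Hom(K_\Lambda,K'_\Lambda)$ is the module of Galois invariants in \textup{(i)}.
\end{enumerate}
\end{lemma}

\begin{proof}
Over $\bar k$, the complex $R\Hom(K,K')$ is perfect over $O$, and its formation commutes with extension of scalars. Represent it by a finite complex $M^\bullet$ of finite free modules whose differentials vanish modulo $\varpi$. The hypothesis for $\Fbar$ shows that $M^i=0$ for $i<0$ and that $M^0$ has rank one. The hypothesis for $\Qbar$ then shows that the differential $M^0\to M^1$ is zero. A generator of $M^0$ is an isomorphism modulo $\varpi$, hence an isomorphism. This proves (i), and the vanishing of negative $\Ext$ groups over $\bar k$. Part (ii) follows from the Hochschild--Serre spectral sequence.
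\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(i)}]
Over $\bar k$, with coefficients in $\Qbar$ or $\Fbar$, the kernels $K_1$ and $K_1'$ are simple by Theorem~\ref{thm:simple}. By Lemma~\ref{lem:cell} they have the same non-zero restriction to an open subset, so they are isomorphic. Thus Lemma~\ref{lem:rigid} applies. Evaluation on $e$ gives a Galois equivariant map
\[
\Hom(K_1',K_1)\longrightarrow\Hom(\Psi^*e,e)=\Lambda .
\]
Over $\bar k$ it takes a generator to an isomorphism, so it is bijective. Hence it is bijective over $k$ as well. Let $\theta$ be the preimage of $1$.
\end{proof}

The same argument, applied to the pair $(K_n,K_n)$, shows that for all $n\geq 0$
\begin{equation}\label{eq:rigid}
\Ext^{<0}(K_n,K_n)=0,\qquad\End(K_n)\xrightarrow{\ \sim\ }\End(e)=\Lambda,
\end{equation}
where the map inserts $e$ into all inputs.

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(ii)}]
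The composite \eqref{eq:gelfand} is an isomorphism $\beta$ between $K_2$ and the kernel obtained from it by exchanging the two inputs. By associativity, the connected component of $K_n$ in $\Map(\sW^{\otimes n},\sW)$ is then stable under adjacent transpositions, and hence under the whole symmetric group. By \eqref{eq:rigid}, the map
\begin{equation}\label{eq:ev}
\Map(\sW^{\otimes n},\sW)\longrightarrow\Map(\mathbf 1,\sW)
\end{equation}
that inserts the units restricts to an equivalence from the component of $K_n$ to the component of $e$. Indeed, both components are $B\Lambda^\times$, and the map is the identity on fundamental groups.

The operads $\mathbb E_r$ are unital, so their algebras in $\K$ are the same as their algebras in the category $\K_{\mathbf 1/}$ of objects under the unit \cite[\S2.3.1]{HA}. Let $\mathscr O$ be the endomorphism operad of $(\sW,e)$ in $\K_{\mathbf1/}$. The space $\mathscr O(n)$ is the fibre of \eqref{eq:ev} over $e$. Let $\mathscr O'(n)\subset\mathscr O(n)$ be the part lying over the component of $K_n$. By the previous paragraph, $\mathscr O'(n)$ is contractible and is stable under the symmetric group. By associativity, these components form a suboperad $\mathscr O'\subset\mathscr O$. It is a terminal object among one-coloured $\infty$-operads, since all its spaces are contractible.

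Convolution is a map $\mathbb E_1\to\mathscr O'$. For $r\geq2$ the spaces $\mathbb E_r(n)$ are connected, so every extension $\mathbb E_r\to\mathscr O$ of it factors through $\mathscr O'$. The space of extensions is therefore a fibre of $\Map(\mathbb E_r,\mathscr O')\to\Map(\mathbb E_1,\mathscr O')$. This is a map between contractible spaces, so the fibre is contractible.

Finally, the commutativity constraint of the resulting structure is the identity on $(e,e)$, as is any braiding on the unit. So is $\beta$, by the normalization of $\theta$. By \eqref{eq:rigid} for $n=2$, the two agree.
\end{proof}

\begin{proof}[Proof of the last assertion of Theorem~\ref{thm:main}]
Let $p$ be good and $\bZ$ arbitrary. The group $\widetilde\bG$ of \eqref{eq:tilde} satisfies \eqref{eq:hyp}, and its anti-involution restricts to $\Psi$. Direct image under the closed immersion $G\to\widetilde G$ is fully faithful. It exhibits $\sW$ as a subobject of $\widetilde\sW$ that contains the unit and is stable under convolution and $\Psi^*$. Hence $\theta$ and the $\mathbb E_\infty$-structure restrict from $\widetilde\sW$ to $\sW$, and the constraint is still \eqref{eq:gelfand}.
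\end{proof}

\begin{rmk}\label{rk:primitive}
Let $k=\bar k$, let $p$ be odd, and suppose $\bG$ is not a torus. If $\E$ is trivial on a non-zero ideal $\fa$, then $\Wh$ is not commutative. Indeed, $T\cap G^\fa$ then normalizes $(U,\L)$. It contains an element $t$ with $w_0(t)\neq t$, because a non-trivial involution of a lattice remains non-trivial modulo an odd prime. The two products of $e*\delta_t$ and $e*\delta_{\dot w_0}*e$ are non-zero, and they are supported on the distinct double cosets $Ut\dot w_0U$ and $U\dot w_0tU$.
\end{rmk}

\begin{rmk}
Let $R$ be a finite local Gorenstein ring and let $p$ be good. By the Lang isogeny, an additive character $\psi$ of $R$ that is non-trivial on the socle is the trace function of a primitive $\E$. The trace functions of the objects $e*\delta_g*e$, for $g\in G(k)$, span the Hecke algebra of the character $\psi\circ f$. Our constraint is defined over $k$, so this algebra is commutative. Thus the representation of the finite group $\bG(R)$ induced from $\psi\circ f$ is multiplicity free; compare \cite{PS}.
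\end{rmk}

\section{Equivalence of symmetric monoidal structures}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(iii)}]
Let $R=k$. There are two isomorphisms $\zeta(\F*\G)\to\zeta(\G*\F)$. One is $\zeta(\beta)$. The other comes from the monoidal structure of $\zeta$ and the commutativity of $T$. Both are isomorphisms of kernels, so they differ by an automorphism of $\zeta(K_2)$, and this automorphism is the identity on $(e,e)$. We saw in \S\ref{sec:field} that $\zeta(K_2)$ is simple over $\bar k$, with coefficients in $\Qbar$ or $\Fbar$. By Lemma~\ref{lem:rigid} its endomorphisms are scalars, for every $\Lambda$. So the automorphism is the identity.

Now let $k=\bar k$ and $\Lambda=\Qbar$, and pass to triangulated categories. The equivalence of \cite[Thm.~1.4]{BD} is a fully faithful monoidal functor $\Wh\to\D_W(T)$ whose composite with the forgetful functor to $\D(T)$ is $\zeta$. The forgetful functor is symmetric monoidal, and it is faithful because $|W|$ is invertible in $\Qbar$. Therefore $\zeta$ is faithful, and it carries the constraint of \cite{BD} to the usual constraint on $\D(T)$. It does the same to $\beta$, so the two constraints are equal. By \cite[Thm.~1.2(iii)]{RCD}, they also agree with the constraint constructed there.
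\end{proof}

\end{document}
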